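# A SHORT PROOF OF THE GAUSSIAN LIMIT FOR HIGH-DIMENSIONAL BINGHAM DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

Dryden (2005) showed that the partial sum path of a high-dimensional Bingham vector converges weakly to a Gaussian process. We give an elementary proof. A Bingham vector is a normal vector conditioned to have unit length, and we show that dividing by the length, instead of conditioning on it, changes the distribution by only $O(1/p)$ in total variation. The theorem then reduces to a covariance calculation. No normalizing constant is evaluated, and no limit theorem for the uniform distribution or density with respect to Wiener measure is used. The Fisher–Bingham, von Mises–Fisher, Watson and complex Bingham distributions are also treated.

**1. Introduction.** Curves and surfaces recorded at many points are often rescaled to unit length, which gives data on a sphere $S^{p-1}(1)\subset\mathbb R^p$ with $p$ very large. The Bingham distribution is a standard model for such data, but its normalizing constant is awkward. Dryden [5, Proposition 3.5] justified a normal approximation by showing that the partial sum path of a Bingham vector has a Gaussian limit as $p\to\infty$.

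The argument in [5] works with densities on path space. It combines the convergence of the uniform distribution to Wiener measure, which Cutland and Ng [3] proved by nonstandard analysis, with Shepp's [10] formula for the density of a Gaussian measure. The Bingham density is then passed to the limit under the integral sign. We know of no other proof. Related large-$p$ results include Chikuse's limit theorems for finite-dimensional projections (see [5, Theorem 3.4]), the work of Kume and Walker [8], and the zonal polynomial expansions of Bagyan and Richards [1].

Our proof compares the Bingham vector with $v/\|v\|$, where $v$ is normal. For the uniform distribution this representation is exact and its use is classical (see [4]). In general $v/\|v\|$ has the angular central Gaussian distribution [11]. Kent, Ganeiber and Mardia [7] used that distribution as an envelope for simulating the Bingham distribution by rejection, and the bound $w\le1$ in Section 3.1 is theirs. Power [9] describes their method as projection in place of conditioning, and proves that its worst-case acceptance probability is of order $p^{-1/2}$. What we add is that, under Dryden's assumptions, the acceptance probability is $1-O(1/p)$, and that this fact yields the limit theorem.

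In Section 2 we set out the assumptions and find the limit for normal vectors. In Section 3 we make the comparison and complete the proof. Section 4 deals with other distributions, and Section 5 contains a brief discussion.

## 2. Paths and Gaussian measures.

2.1. *Paths.* Let $\mathcal C$ be the space of continuous functions on $[0,1]$ that vanish at $0$, with the supremum norm. For $x\in\mathbb R^p$, let $Q_p(x,\cdot)\in\mathcal C$ take the value $x(1)+\dots+x(k)$ at $k/p$ and be linear between these points.

Let $J_p:\mathbb R^p\to L^2([0,1])$ send $x$ to the step function equal to $p^{1/2}x(k)$ on $((k-1)/p,k/p]$. Then $J_p$ is a linear isometry and, with $1_t$ the indicator of $[0,t]$,

$$Q_p(x,t)=p^{1/2}\langle 1_t,J_px\rangle. \tag{1}$$

We use the following textbook form of Kolmogorov's criterion [2, Theorems 8.1 and 12.3]. Suppose that random elements $Y_p$ of $\mathcal C$ satisfy $E|Y_p(t)-Y_p(s)|^4\le c(t-s)^2$ for a constant $c$, and that their finite-dimensional distributions converge. Then $Y_p$ converges weakly in $\mathcal C$ to a process having the limiting finite-dimensional distributions.

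We also use the moments of a quadratic form. If $\zeta\sim N_p(a,I_p)$ and $A$ is symmetric, then diagonalizing $A$ gives

$$E[\zeta^TA\zeta]=\operatorname{tr}A+a^TAa,\qquad \operatorname{var}(\zeta^TA\zeta)=2\operatorname{tr}A^2+4\|Aa\|^2. \tag{2}$$

2.2. *Sequences of matrices.* Let $\Sigma_p$ be a symmetric $p\times p$ matrix with eigenvalues $\lambda_1^{(p)}\ge\dots\ge\lambda_p^{(p)}>0$ and orthonormal eigenvectors $\gamma_j^{(p)}$. The assumptions of [5, Section 2.3] are that, for each $j$,

$$\lambda_j^{(p)}\to\lambda_j>0,\qquad J_p\gamma_j^{(p)}\to\gamma_j\quad\text{in }L^2([0,1]), \tag{3}$$

where $\gamma_1,\gamma_2,\ldots$ is a complete orthonormal basis, and that

$$\operatorname{tr}\Sigma_p=p+O(1),\qquad \operatorname{tr}\Sigma_p^2=p+O(1). \tag{4}$$

The identification of vectors with functions is left implicit in [5]. Since all the functions in (3) have unit norm, weak or almost everywhere convergence would also imply $L^2$ convergence. The identifiability convention $\lambda_p^{(p)}=1$ of [5] is allowed but not required.

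Let $\Sigma$ be the bounded operator with $\Sigma\gamma_j=\lambda_j\gamma_j$. Let $\mu_{0,\Sigma}$ be the zero-mean Gaussian measure on $\mathcal C$ with covariance $\langle1_s,\Sigma1_t\rangle$. If $K$ is the kernel of $I-\Sigma$, this covariance is $\min(s,t)-\int_0^s\int_0^tK$, as in [5].

2.3. *The limit for normal vectors.*

PROPOSITION 2.1. *If (3) holds and $v_p\sim N_p(0,\Sigma_p/p)$, then the law of $Y_p=Q_p(v_p,\cdot)$ converges weakly to $\mu_{0,\Sigma}$.*

PROOF. By (1), $Y_p$ is a zero-mean Gaussian process with covariance $\langle1_s,T_p1_t\rangle$, where $T_p=J_p\Sigma_pJ_p^*$. Note that $\|T_p\|\le L:=\sup_p\lambda_1^{(p)}<\infty$. By (3),

$$T_p\gamma_j=\lambda_j^{(p)}J_p\gamma_j^{(p)}+T_p(\gamma_j-J_p\gamma_j^{(p)})\to\lambda_j\gamma_j .$$

Since the $\gamma_j$ are complete and $\|T_p\|\le L$, it follows that

$$T_pf\to\Sigma f\qquad\text{for all }f\in L^2([0,1]). \tag{5}$$

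Hence the covariances converge, and so do the finite-dimensional distributions. Also, $Y_p(t)-Y_p(s)$ is normal with mean zero and variance at most $L|t-s|$, so its fourth moment is at most $3L^2(t-s)^2$. Kolmogorov's criterion gives the result. □

## 3. The Bingham distribution.

3.1. *Comparison with a normalized normal vector.* Let $B_p=\frac12(I_p-\Sigma_p^{-1})$. The Bingham$(pB_p)$ distribution $\mu_{B,p}$ has density proportional to $\exp(px^TB_px)$ with respect to the uniform measure on $S^{p-1}(1)$. Equivalently, its density is proportional to $e^{-pq(x)/2}$, where $q(x)=x^T\Sigma_p^{-1}x$. Write

$$A_p=\Sigma_p-I_p,\qquad \varepsilon_p=\frac{(\operatorname{tr}A_p)^2+2\operatorname{tr}A_p^2}{p+2}.$$

Under (4), both $\operatorname{tr}A_p$ and $\operatorname{tr}A_p^2=\operatorname{tr}\Sigma_p^2-2\operatorname{tr}\Sigma_p+p$ are bounded, so $\varepsilon_p=O(1/p)$.

PROPOSITION 3.1. *Let $p\ge4$, let $\Sigma_p$ be any positive definite matrix, and let $\alpha_p$ be the law of $v_p/\|v_p\|$, where $v_p\sim N_p(0,\Sigma_p/p)$. Then, for every Borel set $D\subseteq S^{p-1}(1)$,*

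$$|\mu_{B,p}(D)-\alpha_p(D)|\le\varepsilon_p .$$

PROOF. In polar coordinates, the density of $\alpha_p$ is proportional to $\int_0^\infty\rho^{p-1}e^{-p\rho^2q/2}\,d\rho$, and hence to $q^{-p/2}$. Therefore

$$d\mu_{B,p}=m^{-1}w\,d\alpha_p,\qquad w=(qe^{1-q})^{p/2}\le1,\qquad m=\int w\,d\alpha_p .$$

So $\alpha_p(D)\ge m\,\mu_{B,p}(D)\ge\mu_{B,p}(D)-(1-m)$. The same holds for the complement of $D$, so it suffices to show that $1-m\le\varepsilon_p$.

Put $r=1/q$. Since $\log q\ge1-r$,

$$1-w\le-\log w=\frac p2(q-1-\log q)\le\frac{p(r-1)^2}{2r}.$$

Thus $1-w\le p(r-1)^2$ when $r\ge\frac12$. This also holds when $r<\frac12$, because the right-hand side then exceeds $1$.

Now write $v_p=p^{-1/2}\Sigma_p^{1/2}z$ with $z\sim N_p(0,I_p)$. At the point $v_p/\|v_p\|$ we have $r-1=z^TA_pz/\|z\|^2$. This depends only on the direction of $z$, and so it is independent of $\|z\|$. Using (2) and $E\|z\|^4=p(p+2)$, we obtain

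$$1-m\le p\,E(r-1)^2=p\,\frac{E(z^TA_pz)^2}{E\|z\|^4}=\varepsilon_p .\qquad\square$$

3.2. *The limit theorem.* The following result contains Proposition 3.5 of [5].

THEOREM 3.2. *Let $x_p\sim\mathrm{Bingham}(pB_p)$. Assume (3) and (4), or more generally (3) and $\varepsilon_p\to0$. Then the law of $Q_p(x_p,\cdot)$ converges weakly to $\mu_{0,\Sigma}$ as $p\to\infty$.*

PROOF. By Proposition 3.1, the laws of $Q_p(x_p,\cdot)$ and of

$$Q_p(v_p/\|v_p\|,\cdot)=Y_p/\|v_p\|$$

differ by at most $\varepsilon_p$ on every Borel set. By (2), $\|v_p\|^2$ has mean $1+p^{-1}\operatorname{tr}A_p\to1$ and variance $2p^{-2}\operatorname{tr}\Sigma_p^2\le2L^2/p\to0$. Hence $\|v_p\|\to1$ in probability, and Proposition 2.1 and Slutsky's lemma complete the proof. □

**4. Other distributions.** The proof of Theorem 3.2 is complete. We now turn to the extensions considered in [5, Section 4].

4.1. *Fisher–Bingham distribution.* For $b_p\in\mathbb R^p$ let $H(y)=y^TB_py+b_p^Ty$. The Fisher–Bingham distribution $\mu_{F,p}$ has density proportional to $\exp H(p^{1/2}x)$ on $S^{p-1}(1)$. The linear term prevents an elementary evaluation of the radial integral, but Jensen's inequality supplies the envelope.

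PROPOSITION 4.1. *Assume (3) and (4), and suppose that $J_pb_p\to b$ in $L^2([0,1])$. Let $y\sim N_p(\Sigma_pb_p,\Sigma_p)$. Then the total variation distance between $\mu_{F,p}$ and the law $\alpha_p$ of $y/\|y\|$ tends to zero. If $x_p\sim\mu_{F,p}$, then $Q_p(x_p,\cdot)$ converges weakly to $Y+\xi$, where $Y\sim\mu_{0,\Sigma}$ and $\xi(t)=\langle1_t,\Sigma b\rangle$.*

PROOF. The law of $y$ has density $e^H/Z$ with respect to that of $z\sim N_p(0,I_p)$, for a constant $Z$. Write $z=p^{1/2}Ru$, where $u$ is uniform on the sphere and $R>0$ is independent of $u$. Then $ER^2=1$ and

$$0\le1-ER=\tfrac12E(R-1)^2\le\tfrac12E(R^2-1)^2=1/p.$$

Hence $E[H(z)\mid u]\ge H(p^{1/2}u)-\delta_p$, where $\delta_p=p^{-1/2}\|b_p\|\to0$. By Jensen's inequality, the density of $\alpha_p$ at $u$ satisfies

$$Z^{-1}E[e^{H(z)}\mid u]\ge Z^{-1}e^{-\delta_p}e^{H(p^{1/2}u)}.$$

Thus $\alpha_p\ge m\,\mu_{F,p}$, where $m$ is the integral of the right-hand side. As before, the total variation distance is at most $1-m$. Changing measure from $z$ to $y$ and writing $\theta=p^{1/2}/\|y\|$, we have

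$$m=e^{-\delta_p}E\,e^{H(\theta y)-H(y)}=e^{-\delta_p}E\exp\{(\theta^2-1)y^TB_py+(\theta-1)b_p^Ty\}. \tag{6}$$

Put $\zeta=\Sigma_p^{-1/2}y\sim N_p(a,I_p)$, where $a=\Sigma_p^{1/2}b_p$ has bounded norm. Then

$$2y^TB_py=\|y\|^2-\|\zeta\|^2=\zeta^TA_p\zeta,\qquad b_p^Ty=a^T\zeta .$$

By (2) and (4), both quantities have bounded mean and variance. Since $\|\zeta\|^2/p\to1$ in probability, the first identity also shows that $\theta\to1$ in probability. So the exponent in (6) tends to zero in probability, and Fatou's lemma gives $\liminf m\ge1$. This proves the first assertion.

Finally, $Q_p(y/\|y\|,\cdot)=\theta\,Q_p(p^{-1/2}y,\cdot)$. By (1), the path $Q_p(p^{-1/2}y,\cdot)$ is a copy of $Y_p$ plus the function $t\mapsto\langle1_t,T_pJ_pb_p\rangle$. This function converges uniformly to $\xi$, by (5) and the bound $\|T_p\|\le L$. Now apply Proposition 2.1 and Slutsky's lemma. □

The case treated in [5] is $b_p=\kappa\nu_p$ with $\nu_p=\gamma_j^{(p)}$, for which $\xi(t)=\kappa\lambda_j\int_0^t\gamma_j$. If $P_h$ consists of the first $h$ eigenvectors, the same comparison shows that $p^{1/2}P_h^T\Sigma_p^{-1/2}x_p$ converges to $N_h(\phi,I_h)$, where $\phi=\lim\kappa P_h^T\Sigma_p^{1/2}\nu_p$. (The formula for $\phi$ in [5, Proposition 4.1] has $\Sigma_p$ in place of $\Sigma_p^{1/2}$.)

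4.2. *Uniform, von Mises–Fisher and Watson distributions.* Assumption (3) entered the proofs only through (5) and the bound $\|T_p\|\le L$. Both hold when $\Sigma_p=I_p$, since $T_p$ is then the operator that averages over the cells of the grid. Theorem 3.2 therefore recovers the limit theorem of [3], and Proposition 4.1 gives Brownian motion with drift $\int_0^tb$ for the von Mises–Fisher distribution.

For the Watson distribution $\Sigma_p^{-1}=I_p-2\kappa P_hP_h^T$, where $\kappa<\frac12$ and $P_h$ has a fixed number of orthonormal columns. Here (4) holds and $\|T_p\|$ is bounded. Also, (5) holds whenever the images of the columns under $J_p$ converge, so Theorem 3.2 applies.

4.3. *Complex Bingham distribution.* For Hermitian positive definite $\Sigma_p$, the density proportional to $\exp(-pz^*\Sigma_p^{-1}z)$ on the complex sphere is a real Bingham density in dimension $2p$, with each eigenvalue repeated twice [6]. Proposition 3.1 compares it with $v_p/\|v_p\|$, where $v_p\sim\mathbb CN_p(0,\Sigma_p/p)$. The proofs of Proposition 2.1 and Theorem 3.2 apply with complex inner products. Under (3) and (4), the limit is the circular complex Gaussian process with $E[Y(s)\overline{Y(t)}]=\int_0^s\Sigma1_t$. The complex Watson distribution is a special case.

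**5. Discussion.** The proof of Theorem 3.2 uses polar coordinates, the moments of a normal quadratic form and Kolmogorov's criterion. The only density ratio that appears is $w$, which lies in $[0,1]$ and depends on a single scalar.

This removes the delicate step in the density approach. Weak convergence of the uniform measures does not by itself allow the limit in [5] to be taken under the integral sign. The integrands vary with $p$, and the limiting density is in general neither bounded nor continuous on $\mathcal C$. Moreover, the exponent and the normalizing constant need not converge separately to their formal limits. For example, take the discrete cosine basis as eigenvectors, with $\lambda_j^{(p)}=1+1/p$ for $j<p$ and $\lambda_p^{(p)}=1$. Then (3) and (4) hold with $\Sigma=I$, so the formal limit of $px^TB_px$ is $0$. Its actual limit in probability under the uniform measure is $\frac12$. Our argument needs neither limit.

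The simpler proof also gives more. Proposition 3.1 is a bound for finite $p$ that applies to every statistic of the observation, and Theorem 3.2 covers limits that have no density with respect to Wiener measure. With the same eigenvectors, take $\lambda_j^{(p)}=2$ for $j\le p^{1/3}$ and $\lambda_j^{(p)}=1$ otherwise. Then $\varepsilon_p=O(p^{-1/3})$, and the limit is $\sqrt2$ times Brownian motion, whose law is singular with respect to Wiener measure.
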